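\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A Complete Obstruction Theory for Periodic Points]{A Complete Obstruction Theory for Periodic Points of Parameterized Families of Maps}
\author{Claude}
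\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a complete obstruction theory for removing the $n$-periodic points from a family of self-maps of a closed manifold of dimension $m\geq 6$, over a base of any dimension. The obstructions form a tower which begins with the Fuller construction, and whose $k$th layer is built from connected clusters of $k$ periodic orbits. We prove that this tower converges to the space of maps without $n$-periodic points, and that its $k$th stage decides the problem over every base of dimension less than $k(m-2)$. For $n\geq 2$ we show that this range is sharp and that no finite stage is a complete obstruction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\parskip 1ex

\section{Introduction}

Let $M$ be a closed smooth manifold of dimension $m$. An $n$-periodic point of a continuous map $f\colon M\to M$ is a fixed point of $f^n$, and a basic problem is to decide when all such points can be removed by a homotopy. For one map and $m\geq 3$, Jezierski proved that this can be done exactly when the Nielsen numbers $N(f^d)$ vanish for all $d\mid n$ \cite{Je01,Je03}. This paper treats the same problem for a fiberwise map $f\colon E\to E$ of a bundle $E\to B$ with fiber $M$. When $B$ is arbitrary, the problem amounts to understanding the homotopy type of the inclusion
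\[
F=\{f\colon M\to M\mid f^n \text{ has no fixed point}\}\ \subset\ \cE=\Map(M,M).
\]

The standard tool is the Fuller construction \cite{Fu}, the $C_n$-equivariant self-map
\[
\Psi^nf(x_1,\dots,x_n)=(f(x_n),f(x_1),\dots,f(x_{n-1}))
\]
of $M^n$. Klein and Williams used it to define an obstruction to removing periodic points \cite{KW10}; see also \cite{Ku}. Malkiewich and Ponto placed this obstruction, the Fuller trace, in topological restriction homology and extended it to families \cite{MP}. They conjectured that it is complete when $\dim B\leq m-3$, as it is for $n=1$ by \cite[Section 10]{KW07}. L.~Williams then showed that, for families, it carries more information than the Reidemeister traces of the iterates \cite{Wi}. These works offer no candidate for a complete invariant when $n\geq 2$ and $\dim B>m-3$.

We solve the problem for every base, provided $m\geq 6$. Think of a point of $M^n/C_n$ as a candidate for a periodic orbit. Deforming the Fuller construction to a map without fixed points amounts, roughly, to choosing continuously for each candidate a deformation of $f$ after which that one candidate is not an orbit. A \emph{solution of order $k$} does this coherently for any $k$ candidates at once (Construction \ref{const:tower}). Solutions of order $k$ form a space $T_k$, and these spaces form a tower of fibrations under $F$:
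\[
F\longrightarrow\cdots\longrightarrow T_2\longrightarrow T_1\longrightarrow T_0=\cE .
\]
Whether a candidate is an orbit depends only on the values of $f$ at finitely many points. Each step in the tower is therefore a section problem of ordinary homotopy theory, with fibers made from complements of coordinate submanifolds in powers of $M$.

\begin{thm}\label{thm:main}
Let $M$ be a closed smooth manifold of dimension $m\geq 6$ and let $n\geq 1$. For every $k\geq 1$ the map $F\to T_k$ is $(k(m-2)-1)$-connected. In particular $F\to\holim_k T_k$ is a weak equivalence.
\end{thm}

\begin{cor}\label{cor:families}
Let $M$ be as above, let $E\to B$ be a bundle with fiber $M$, and let $(B,B_0)$ be a CW pair of relative dimension less than $k(m-2)$. Let $f\colon E\to E$ be a fiberwise map with no $n$-periodic points over $B_0$. Then $f$ is fiberwise homotopic rel $B_0$ to a map with no $n$-periodic points if and only if it has a solution of order $k$ rel $B_0$.
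\end{cor}

The range does not depend on $n$. For $k=1$ it is the range proposed by Malkiewich and Ponto, and there a solution of order one exists exactly when the fixed points of the fiberwise Fuller construction can be removed equivariantly (Proposition \ref{prop:fuller}). We use this unstable form of the Fuller obstruction throughout and do not discuss its stabilization. The higher stages are all needed.

\begin{thm}\label{thm:sharp}
Let $m\geq 6$, $n\geq 2$ and $k\geq 1$.
\begin{enumerate}
\item[(a)] If $M$ is the $m$-torus, the kernel of $F\to T_k$ on $\pi_{k(m-2)-1}$ contains an element of infinite order. Hence the conclusion of Corollary \ref{cor:families} fails for a disk of dimension $k(m-2)$ relative to its boundary.
\item[(b)] If $M$ is a disjoint union of $n$ copies of the $m$-torus, there is a family over a closed manifold which has a solution of order $k$, but whose $n$-periodic points cannot be removed.
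\end{enumerate}
\end{thm}

The families in (b) have vanishing fiberwise Fuller trace. We will see that the $k$th layer of the tower involves only those sets of $k$ candidates which are connected through common points. So Theorem \ref{thm:main} has the following interpretation:

\emph{Everything that the Fuller construction misses comes from orbits that compete for the same point.}

The theorem also gives information about $F$ that makes no reference to the tower.

\begin{cor}\label{cor:finite}
If $M$ is closed, smooth and simply connected of dimension at least six, then $\pi_i(F,f)$ is finitely generated for every $i\geq 1$ and every $f\in F$.
\end{cor}

The tower is modeled on the manifold calculus of Weiss \cite{We}, with the space of candidates in the role of the source manifold. As for embeddings \cite{GW,GK}, convergence rests on a multiple disjunction theorem (Theorem \ref{thm:disjunction}). There are two difficulties. Periodic orbits occur in codimension zero, so general position does not remove any of them. There is also no isotopy extension theorem, an issue familiar from link maps \cite{GM}. We get around both by cutting off a homotopy outside a thin neighborhood of the orbits that appear during it. This idea goes back to the Whitney trick, in the forms used in \cite{HQ,Go90,Je01}. What is new here is a version that works in families of any dimension, with no control on singularities, together with a count showing that it fails only in high codimension. The Blakers--Massey theorem is then applied in a function space, as in the weak disjunction estimates for embeddings \cite{GKW}.

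That count, Lemma \ref{lem:count}, is the only step in the proof of Theorem \ref{thm:main} which needs $m\geq 6$ rather than $m\geq 3$. We have not been able to treat the remaining dimensions.

\begin{conj}
Theorem \ref{thm:main} holds for $m=3,4,5$.
\end{conj}

\subsection{Organization}

Section two fixes notation and states the two main results that we quote. Section three constructs the tower and compares its first stage with the Fuller construction. Section four proves Theorem \ref{thm:main} and its corollaries. Section five proves Theorem \ref{thm:sharp}.

\section{Preliminaries}

From now on $M$ is a closed smooth manifold of dimension $m\geq 6$, $I=[0,1]$, and spaces of maps have the uniform topology. A map is $c$-connected if its homotopy fibers are $(c-1)$-connected. For a Serre fibration, this is the lifting property for $S^{q-1}\subset D^q$ for all $q\leq c$. We fix an embedding of $M$ in a Euclidean space and a retraction $\pi$ of a tubular neighborhood onto $M$.

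\begin{df}
A \textbf{candidate} is a point $c=[x_1,\dots,x_n]$ of $R=M^n/C_n$. A map $f$ \textbf{realizes} $c$ if $f(x_a)=x_{a+1}$ for all $a\in\Z/n$. We call $c$ \textbf{simple of period $d$} if it is obtained by repeating a list of $d$ distinct points $n/d$ times. For compact $K\subset R$, let $F(K)\subset\cE$ be the open set of maps that realize no element of $K$.
\end{df}

Thus $F=F(R)$ and $F(K\cup K')=F(K)\cap F(K')$. Only simple candidates can be realized. Two different candidates realized by the same map have no entry in common.

\begin{df}
A \textbf{constraint} on a compact metric space $X$ is a closed set $C\subset X\times R$, with slices $C_x\subset R$. A continuous map $g$ from a subset $A\subset X$ to $\cE$ is \textbf{admissible} if $g(x)\in F(C_x)$ for all $x\in A$. We write $\Gamma(A)$ for the space of admissible maps.
\end{df}

\begin{lem}\label{lem:fibration}
Let $A\subset X$ be closed. Every element of $\Gamma(A)$ extends admissibly to a closed neighborhood of $A$, and restriction $\Gamma(X)\to\Gamma(A)$ is a Serre fibration.
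\end{lem}

\begin{proof}
Since $M$ is a compact ANR, a map $A\times M\to M$ extends over $N\times M$ for a neighborhood $N$ of $A$. The set of pairs $(x,f)$ with $f\in F(C_x)$ is open, so the extension is admissible near $A$.

A homotopy lifting problem is an admissible map on $D^q\times(X\times 0\cup A\times I)$. Extend it to a neighborhood in $D^q\times X\times I$. Then precompose with $(y,x,s)\mapsto(y,x,\psi(x)s)$, where $\psi\colon X\to I$ equals $1$ on $A$ and is supported close to $A$.
\end{proof}

We use the following concrete form of the language of cubical diagrams \cite[Section 1]{Go92}. Let $\partial_0I^r\subset I^r$ be the set of points with some coordinate equal to $0$.

\begin{df}\label{df:cube}
Let $X_1,\dots,X_r$ be subspaces of a space $X$. A map from a subset of $D^q\times I^r$ to $X$ is \textbf{admissible} if, for each $i$, it sends the points with $t_i=1$ into $X_i$. We call $(X;X_1,\dots,X_r)$ \textbf{$c$-cartesian} if for all $q\leq c$ every admissible map on
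\[
P'=S^{q-1}\times I^r\ \cup\ D^q\times\partial_0I^r
\]
extends to an admissible map on $P=D^q\times I^r$.
\end{df}

This agrees with the usual notion for the cube of intersections of the $X_i$. Indeed, the admissible maps on $\partial_0I^r$ form the homotopy limit of the punctured cube, the admissible maps on $I^r$ deformation retract to $\bigcap X_i$, and restriction is a fibration. Its fibers are the total homotopy fibers of the cube.

Say that a closed set $\Sigma\subset X$ has \textbf{codimension at least $c$} if the pair $(O,O-\Sigma)$ is $(c-1)$-connected for every open $O\subset X$. A union of open sets is the homotopy colimit of their intersections, so Goodwillie's generalized Blakers--Massey theorem specializes as follows.

\begin{thm}[{\cite[Theorem 2.5]{Go92}}]\label{thm:BM}
Let $\Sigma_1,\dots,\Sigma_r$ be closed subsets of a metric space $X$. Suppose that $\bigcap_{i\in S}\Sigma_i$ has codimension at least $c(S)$ for each nonempty $S\subset\{1,\dots,r\}$, where $c(S)\leq c(S')$ for $S\subset S'$. Then $(X;X-\Sigma_1,\dots,X-\Sigma_r)$ is $c$-cartesian for
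\[
c=1-r+\min\sum_\alpha\big(c(S_\alpha)-1\big).
\]
The minimum is over all partitions $\{S_\alpha\}$ of $\{1,\dots,r\}$ into nonempty sets.
\end{thm}

We also need Michael's selection theorem. A family of subsets $\mathcal V_x$ of a space $\mathcal V$ is \textbf{lower semicontinuous} if the set of $x$ for which $\mathcal V_x$ meets a given open set is open. It is \textbf{equi-$LC^{p}$} if each neighborhood $O$ of a point of $\bigcup\mathcal V_x$ contains a neighborhood $O'$ of that point such that, for all $x$, spheres of dimension at most $p$ in $\mathcal V_x\cap O'$ contract in $\mathcal V_x\cap O$.

\begin{thm}[{\cite[Theorem 1.2]{Mi}}]\label{thm:michael}
Let $X$ be a metric space of dimension at most $p+1$ and let $A\subset X$ be closed. Let $(\mathcal V_x)_{x\in X}$ be a lower semicontinuous, equi-$LC^p$ family of nonempty closed subsets of a complete metric space. Every continuous selection over $A$ extends over a neighborhood of $A$. If each $\mathcal V_x$ is $p$-connected, it extends over $X$.
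\end{thm}

\section{The main construction}

\begin{const}\label{const:tower}
Let $J_k$ be the set of functions $\mu\colon R\to I$ that are nonzero at no more than $k$ points. We topologize it by the Hausdorff distance between the sets $\{(c,s)\mid s\leq\mu(c)\}\subset R\times I$. It is compact, being the image of $(R\times I)^k$ under $(c_i,t_i)_i\mapsto\max_i t_i1_{c_i}$, and pointwise maximum is a continuous map $J_k\times J_l\to J_{k+l}$. Give $J_k$ the constraint $C_\mu=\mu^{-1}(1)$ and put
\[
T_k=\Gamma(J_k).
\]
So a point of $T_k$ is a continuous family of maps $g(\mu)\colon M\to M$ such that $g(\mu)$ does not realize $c$ when $\mu(c)=1$. We call it a \textbf{solution of order $k$} for $f=g(0)$. By Lemma \ref{lem:fibration} the restrictions $T_k\to T_{k-1}$ are Serre fibrations. We have $T_0=\cE$, and for $k\geq1$ the constant families form a copy of $F$ in $T_k$.

Homeomorphisms of $M$ act on all of these spaces by conjugation. A bundle $E\to B$ with fiber $M$ therefore has associated bundles $F_E\subset T_{k,E}\to\cE_E$ over $B$. A fiberwise map $f$ is a section of $\cE_E$. A \textbf{solution of order $k$ rel $B_0$} is a lift of this section to $T_{k,E}$ which lies in $F_E$ over $B_0$.
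\end{const}

Let $\mathcal P$ be the space of pairs $(f,H)$, where $f\in\cE$ and $H$ is a $C_n$-equivariant homotopy from $\Psi^nf$ to a map without fixed points. A solution $g$ of order one gives such a homotopy by
\[
H_s(x)=\Psi^n\big(g(s1_{[x]})\big)(x).
\]
This is compatible with conjugation. In particular, a family with a solution of order one has vanishing fiberwise Fuller trace.

\begin{prop}\label{prop:fuller}
The map $T_1\to\mathcal P$ is $(m-2)$-connected.
\end{prop}

\begin{proof}
Take a family $(f,H)$ over $D^q$ with $q\leq m-2$, lifted to $T_1$ over $S^{q-1}$. Call $H$ \emph{consistent} at $x\in M^n$ if $H_s(x)_{a+1}=H_s(x)_{b+1}$ whenever $x_a=x_b$. Suppose $H$ is consistent everywhere. Then $([x],x_a)\mapsto H_s(x)_{a+1}$ is a homotopy of $f$ on the closed set $\{(c,z)\mid z\text{ is an entry of }c\}\subset R\times M$. Borsuk's homotopy extension theorem extends it over $D^q\times R\times M$, agreeing with the given lift over $S^{q-1}$, and this is a lift to $T_1$. So it suffices to make $H$ consistent by a deformation rel $S^{q-1}$ that fixes $f$.

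Regard $H$ as an equivariant section of the fibration over $D^q\times M^n$ whose fiber at $(y,x)$ is the space of paths from $\Psi^nf_y(x)$ to $M^n-\{x\}$. Choose a $\Sigma_n$-equivariant triangulation of $M^n$ \cite{Il} in which all diagonals are subcomplexes, and induct over $C_n$-orbits of open simplices $\sigma$. If the points of $\sigma$ are simple, consistency follows from equivariance.

Otherwise the points of $\sigma$ have $C_n$-orbits of size $d$ and fewer than $d$ distinct entries. Let $\Delta$ be the set of $z\in M^n$ with $z_{a+1}=z_{b+1}$ whenever $x_a=x_b$ on $\sigma$. It is fixed by the isotropy group of $\sigma$, and it is disjoint from $\sigma$. Over the boundary of the cell $D^q\times\sigma$ the paths lie in $\Delta$, and over the whole cell they start in $\Delta$. Homotopy extension inside $\Delta$ gives a consistent section over the cell. The cell has dimension at most $q+m(d-1)\leq md-2$. The part of the fiber fixed by the isotropy group is a homotopy fiber of $M^d-\{\mathrm{pt}\}\to M^d$, which is $(md-2)$-connected. Hence $H$ is homotopic to the consistent section rel the boundary of the cell. Extend this deformation over the remaining cells and continue.
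\end{proof}

\section{Proof of the main theorem}

\subsection{The layers of the tower}

Let $\mathbf c=\{c_1,\dots,c_k\}$ be a set of $k$ distinct candidates, and let $v(\mathbf c)$ be the number of points of $M$ that occur among their entries. The functions supported in $\mathbf c$ form a cube $I^{\mathbf c}\subset J_k$, which meets $J_{k-1}$ in $\partial_0I^{\mathbf c}$. Call $\mathbf c$ a \textbf{cluster} if every $c_i$ is simple and $\mathbf c$ cannot be divided into two nonempty parts with no entry in common.

\begin{lem}\label{lem:stalk}
The fibration $\Gamma(I^{\mathbf c})\to\Gamma(\partial_0I^{\mathbf c})$ is $\big(mv(\mathbf c)+(k-1)(m-2)-1\big)$-connected. It is a weak equivalence if $\mathbf c$ is not a cluster.
\end{lem}

\begin{proof}
Put $v=v(\mathbf c)$. Evaluation at the $v$ entries is a fibration $\cE\to M^v$, and $F(\{c_i\})$ is the preimage of the complement of a closed submanifold $L_i$. It is therefore enough to treat the cube $(M^v;M^v-L_1,\dots,M^v-L_k)$.

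If some $c_i$ is not simple, then $L_i$ is empty and the cube is cartesian. If $\mathbf c$ divides into two parts with no common entry, the two parts impose conditions on complementary factors of $M^v$. Every square face with one direction from each part is then cartesian, and so is the cube.

Suppose $\mathbf c$ is a cluster and $c_i$ has period $d_i$. The intersection $\bigcap_{i\in S}L_i$ is empty if two of these $c_i$ share an entry. Otherwise it is a submanifold of codimension $m\sum_{i\in S}d_i$. By Theorem \ref{thm:BM} the cube is $\big(1+\sum_i(md_i-2)\big)$-cartesian. Connectedness gives $\sum_id_i\geq v+k-1$, and the estimate follows.
\end{proof}

\begin{prop}\label{prop:layers}
For $k\geq2$ the fibration $T_k\to T_{k-1}$ is $((k-1)(m-2)-1)$-connected.
\end{prop}

\begin{proof}
Let $q\leq(k-1)(m-2)-1$. We must extend an admissible map $g$ on $D^q\times J_{k-1}\cup S^{q-1}\times J_k$ over $D^q\times J_k$. First extend it to a closed neighborhood $N$ by Lemma \ref{lem:fibration}.

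Let $\bar X$ be the product of $D^q$ with the compact space of nonempty subsets of $R$ with at most $k$ elements. Let $X\subset\bar X$ be the open part where there are exactly $k$ elements. There is a closed neighborhood $A$ of the set of $(y,\mathbf c)$ with $y\in S^{q-1}$ or $|\mathbf c|<k$, such that $y\times I^{\mathbf c}\subset N$ for all $(y,\mathbf c)\in A$.

For $x=(y,\mathbf c)\in X$, let $\mathcal V_x$ be the space of $h\in\Gamma(I^{\mathbf c})$ that agree with $g(y,-)$ on $\partial_0I^{\mathbf c}$. It is nonempty by Lemma \ref{lem:stalk}. The extension over $N$ is a selection over $A\cap X$, and it suffices to extend this selection over $X$. The result is then a continuous map on the compact space $\{(y,\mathbf c,\mu)\mid(y,\mathbf c)\in\bar X,\ \mu\in I^{\mathbf c}\}$, and it descends to the quotient $D^q\times J_k$.

We check the hypotheses of Theorem \ref{thm:michael}. The space of all pairs $(x,h)$ is locally closed in $(D^q\times R^k\times\Map(I^k,\cE))/\Sigma_k$. So it is completely metrizable, and each $\mathcal V_x$ is closed in it. Near a given $x$ we can order the elements of $\mathbf c$, and regard the prescribed values as maps $g_{x'}\colon\partial_0I^k\to\cE$ depending continuously on $x'$. Let $\lambda\colon I^k\to\partial_0I^k$ be a retraction. If $h\in\mathcal V_x$, then $\pi(h+(g_{x'}-g_x)\lambda)\in\mathcal V_{x'}$ for $x'$ near $x$, because admissibility is an open condition. This proves lower semicontinuity. Two elements $h',h''\in\mathcal V_{x'}$ close to $h$ are joined in $\mathcal V_{x'}$ by the short path $\pi((1-s)h'+sh'')$. So the family is equi-$LC^p$ for all $p$.

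Filter $X$ by the closed sets $X^v=\{v(\mathbf c)\leq v\}$. Suppose the selection is defined over $(A\cap X)\cup X^{v-1}$. Extend it to a closed neighborhood by the first part of Theorem \ref{thm:michael}. The stratum $X^v-X^{v-1}$ has dimension at most $q+mv$, and over it the spaces $\mathcal V_x$ are $(q+mv-1)$-connected by Lemma \ref{lem:stalk}. The second part of Theorem \ref{thm:michael}, applied to this stratum, extends the selection over $X^v$. The induction ends at $v=nk$.
\end{proof}

\subsection{Localizing a homotopy}

The next three subsections prove the following multiple disjunction theorem. Its estimate is far from optimal. All that we will use is that it tends to infinity with $r$, uniformly in the sets $K_i$.

\begin{thm}\label{thm:disjunction}
Let $r\geq2$ and let $K_0,K_1,\dots,K_r\subset R$ be compact, with $K_1,\dots,K_r$ pairwise disjoint. Then $\big(F(K_0);F(K_0\cup K_1),\dots,F(K_0\cup K_r)\big)$ is $\lceil r/2\rceil$-cartesian.
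\end{thm}

Call a compact set $K\subset R$ \textbf{small} if there are $d\mid n$ and pairwise disjoint compact sets $V_1,\dots,V_d\subset M$ such that every element of $K$ is obtained by repeating a tuple in $V_1\times\dots\times V_d$. We first assume that $K_1,\dots,K_r$ are small. When an index $j\geq 1$ is fixed, $d$ and $V_a$ refer to $K_j$.

Let $\Lambda\subset\R^r$ be the union of the $r$ unit coordinate segments $\Lambda_1,\dots,\Lambda_r$, each identified with $I$. A map $u\colon M\times\Lambda\to M$ is a collection of $r$ homotopies starting at the same map. We write $u_s=u(-,s)$. For a point $(x,s)\in M\times\Lambda$, we call $x$ its \textbf{base} and $s$ its \textbf{time}.

\begin{df}
A \textbf{pseudo-orbit} of $u$ is a sequence $(x_a,s_a)_{a\in\Z/n}$ in $M\times\Lambda$ with $u(x_a,s_a)=x_{a+1}$. It \textbf{lies over} the candidate $[x_1,\dots,x_n]$. A \textbf{$j$-orbit} is a pseudo-orbit over $K_j$, indexed so that $x_a\in V_a$ for $1\leq a\leq d$, whose times lie in $\Lambda_j$ and satisfy $s_{a+d}=s_a$. We index a $j$-orbit by $\Z/d$.
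\end{df}

We will construct maps of the form $x\mapsto u(x,\phi(x))$. The periodic orbits of such a map are the pseudo-orbits of $u$ contained in the graph of $\phi$. To control them, we run the $j$th homotopy on one of the sets $V_a$ at a time.

Fix an integer $L\geq1$. The \textbf{staircase} for $j$ is the polygonal path in $I^d$ with vertices $t_0=0,t_1,\dots,t_{dL}=(1,\dots,1)$, where $t_\ell$ is obtained from $t_{\ell-1}$ by adding $1/L$ to the coordinate $a\equiv\ell\pmod d$. A \textbf{$j$-root} is a $j$-orbit whose vector of times lies on the staircase.

\begin{df}
Let $Z_L$ be the open set of maps $u\colon M\times\Lambda\to M$ such that
\begin{enumerate}
\item[(Z1)] $u_0\in F(K_0)$;
\item[(Z2)] for each $j$, the map at the far end of $\Lambda_j$ lies in $F(K_j)$;
\item[(Z3)] for each $j$, no $j$-root lies over $K_0$.
\end{enumerate}
\end{df}

\begin{const}\label{const:A}
Fix $u\in Z_L$ and $j$. Let $1\leq\ell\leq dL$ and $a\equiv\ell\pmod d$. For $X\subset M$, let $\mathcal S_\ell(X)$ be the union of $X$ with the set of bases $x_a$ of those $j$-orbits $(x_b,s_b)_b$ which satisfy
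\begin{equation}\label{eq:saturate}
s_a\in[t_{\ell-1,a},t_{\ell,a}],\qquad\text{and for each }b\neq a,\quad s_b=t_{\ell,b}\ \text{ or }\ x_b\in X.
\end{equation}
Define
\[
A^j_{dL}=\emptyset,\qquad A^j_{\ell-1}=\mathcal S_\ell(A^j_\ell),\qquad A^j(u)=A^j_0.
\]
For a family $u\colon P\to Z_L$ over a compact metric space, we apply $\mathcal S_\ell$ fiberwise to subsets of $P\times M$. It preserves compactness and commutes with decreasing intersections of compact sets. In particular we obtain compact sets $\mathbf A^j_\ell\subset P\times M$, and we put $\mathbf A^j=\mathbf A^j_0$.
\end{const}

The next lemma says that the $j$th homotopy only has to be performed near $A^j$.

\begin{lem}\label{lem:localize}
Let $u\colon P\to Z_L$ be a family over a compact metric space, and let $O$ be an open neighborhood of $\mathbf A^j$. There is a continuous $\phi\colon P\times M\to\Lambda_j$, zero outside $O$, such that for no $p$ does the graph of $\phi(p,-)$ contain a $j$-orbit of $u(p)$.
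\end{lem}

\begin{proof}
Let $V=V_1\cup\dots\cup V_d$. We prove the following by downward induction on $\ell$. For each open $O\supset\mathbf A^j_\ell$ there is $\phi\colon P\times V\to I$ whose graphs contain no $j$-orbit, and which equals $t_{\ell,b}$ on $(P\times V_b)-O$ for every $b$. The case $\ell=0$ and the Tietze theorem give the lemma. For $\ell=dL$ take $\phi=1$ and use (Z2).

Assume the statement for $\ell$, and let $O\supset\mathbf A^j_{\ell-1}$ be open. Choose a compact neighborhood $X$ of $\mathbf A^j_\ell$ with $\mathcal S_\ell(X)\subset O$. Let $\phi'$ be the function given by the statement for $\ell$ and $\inte X$. Choose $\psi\colon P\times M\to I$ equal to $1$ on $\mathcal S_\ell(X)$ and to $0$ outside $O$. With $a\equiv\ell$, put
\[
\phi=\psi\phi'+(1-\psi)t_{\ell-1,a}\ \text{ on }P\times V_a,\qquad\phi=\phi'\ \text{ on }P\times V_b\text{ for }b\neq a.
\]
This has the required values outside $O$.

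Suppose the graph of $\phi(p,-)$ contains a $j$-orbit $(x_b,s_b)_b$. If $(p,x_a)\in\mathcal S_\ell(X)$, the orbit lies in the graph of $\phi'(p,-)$, which is impossible. So $(p,x_a)\notin\mathcal S_\ell(X)$. In particular $(p,x_a)\notin X$, hence $\phi'(p,x_a)=t_{\ell,a}$ and $s_a\in[t_{\ell-1,a},t_{\ell,a}]$. For $b\neq a$, either $(p,x_b)\in X$ or $s_b=t_{\ell,b}$. Thus \eqref{eq:saturate} holds and $(p,x_a)\in\mathcal S_\ell(X)$, a contradiction.
\end{proof}

As the neighborhoods shrink, the graphs of these functions accumulate on the set
\[
W(u)=M\times\{0\}\ \cup\ \bigcup_{j=1}^r A^j(u)\times\Lambda_j .
\]
The following sets record the ways in which one localized homotopy can interfere with the other conditions.

\begin{df}\label{df:sigma}
For $1\leq j\leq r$, let $\Sigma_j$ be the set of $u\in Z_L$ for which at least one of the following holds.
\begin{enumerate}
\item[(a)] $A^j(u)$ meets $A^i(u)$ for some $i\in\{1,\dots,r\}-\{j\}$.
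\item[(b)] For some $i\in\{0,\dots,r\}-\{j\}$, the set $W(u)$ contains a pseudo-orbit over $K_i$ with a base in $A^j(u)$.
\end{enumerate}
\end{df}

Each $\Sigma_j$ is closed in $Z_L$. To see this, apply the compactness of the sets $\mathbf A^i$ to a convergent sequence of maps $u$.

\subsection{The codimension of interference}

Call a point of $M\times\Lambda$ \textbf{free} if its time is not a multiple of $1/L$. A finite union $\Omega\subset M\times\Lambda$ of pseudo-orbits determines a directed graph. Its vertices are the bases of the points of $\Omega$, and each $(x,s)\in\Omega$ is an edge from $x$ to $u(x,s)$. Let $\tau(\Omega)$ be the number of free edges. Define the \textbf{excess} by
\[
e(\Omega)=\#\text{edges}-\#\text{vertices}=\sum_{x}\big(\#\{\text{edges leaving }x\}-1\big).
\]
Each summand is nonnegative, so the excess does not decrease when $\Omega$ is enlarged.

\begin{lem}\label{lem:count}
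If $S\neq\emptyset$ and $u\in\bigcap_{j\in S}\Sigma_j$, there is a finite union $\Omega$ of pseudo-orbits of $u$ with
\[
m\,e(\Omega)-\tau(\Omega)\geq|S|+\max(2,|S|).
\]
\end{lem}

\begin{proof}
\emph{Step 1: the choice of $\Omega$.} To each $x\in A^j(u)$ we attach a finite list of $j$-orbits, its \emph{certificate}, by downward induction. If $x\in A^j_{\ell-1}-A^j_\ell$, choose a $j$-orbit with $x_a=x$ that satisfies \eqref{eq:saturate} for $X=A^j_\ell$. List the certificates of those $x_b$ with $b\neq a$ and $s_b\neq t_{\ell,b}$, followed by this orbit. The graph of a certificate is connected and contains $x$, and the first term of the list is a $j$-root.

For $j\in S$ we form a list $\mathcal L_j$. In case (a) of Definition \ref{df:sigma}, take the two certificates of a point of $A^j\cap A^i$. In case (b), let $\gamma$ be the pseudo-orbit. Take the certificate of a base of $\gamma$ in $A^j$, then a certificate for the base of each point of $\gamma$ with nonzero time, and then $\gamma$ itself. In either case $\mathcal L_j$ has a connected graph, and it contains a $j$-root $\rho_j$ and a pseudo-orbit over $K_i$ with $i\neq j$.

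The excess of $\mathcal L_j$ is at least one. Otherwise exactly one edge leaves each vertex, and by connectedness all terms of $\mathcal L_j$ lie over the same candidate. This candidate belongs to $K_i\cap K_j$. So $i=0$ and $\rho_j$ lies over $K_0$, contrary to (Z3).

Concatenate the lists $\mathcal L_j$ and let $\Omega$ be the union of all terms. By construction the list has the following property.
\begin{itemize}
\item[$(*)$] Each term has at most one free point whose base does not occur in an earlier term.
\end{itemize}
Consider one component of the graph of $\Omega$. Let $e$ and $\tau$ be its excess and its number of free edges, and let $t$ be the number of $j\in S$ for which $\mathcal L_j$ lies in it. We know that $e\geq1$. The terms lying in this component still satisfy $(*)$.

\emph{Step 2: $\tau\leq2e+1$.} Add these terms one at a time. We show that $\tau\leq2e+\kappa$ holds for every partial union, where $\kappa$ is the number of its components. If the new term $\gamma$ has no old vertex, then $\kappa$ increases by one and $\tau$ by at most one. If $\gamma$ has no new edge, nothing changes.

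In the remaining case, let $p$ be the number of new edges that leave old vertices. Each old component met by $\gamma$ is the source of such an edge, since otherwise $\gamma$ would stay on the old edges of that component. So $p\geq 1$ and $\kappa$ drops by at most $p-1$. The excess increases by at least $p$. Thus $2e+\kappa$ increases by at least $p+1$, while $\tau$ increases by at most $p+1$ by $(*)$.

\emph{Step 3: $t\leq e+1$.} The first homology of the component has rank $e+1$. Each root $\rho_j$ is an embedded directed circle, because the sets $V_a$ are disjoint. If $\rho_j$ has a point with nonzero time, that edge belongs to no other $\rho_i$. The remaining roots are periodic orbits of $u_0$ lying in different sets $K_j$, so they are pairwise disjoint. Hence the $t$ roots are linearly independent in homology.

\emph{Step 4: conclusion.} We claim that $\tau+t\leq4e$. Steps 2 and 3 give this unless $e=1$ and $t=2$. In that case the two roots span the rational homology. Every edge lies on a directed cycle, so it lies on one of the two roots. A root has at most one free point, so $\tau\leq2$ and the claim holds.

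Since $m\geq6$, we get $me-\tau\geq t+2e$ for each component. Moreover $2e\geq2$ and $2e\geq e+1\geq t$. Summing over the components proves the lemma.
\end{proof}

\begin{prop}\label{prop:Zcube}
The cube $(Z_L;Z_L-\Sigma_1,\dots,Z_L-\Sigma_r)$ is $\lceil r/2\rceil$-cartesian.
\end{prop}

\begin{proof}
We show that $\bigcap_{j\in S}\Sigma_j$ has codimension at least $c(S)=|S|+\max(2,|S|)$. This set is closed, and close maps into $M$ are joined by short homotopies. So it suffices to show that for $q<c(S)$ every map $D^q\to Z_L$ can be approximated by one that misses it. Extend the adjoint to a map $\R^q\times M\times\R^r\to M$ and approximate by a smooth map.

The \emph{type} of a set $\Omega$ consists of its abstract directed graph, the times of the edges that are not free, and the segment $\Lambda_i$ containing each free time. There are countably many types. For a type with $v$ vertices, the choices of a parameter in $\R^q$, of distinct bases, and of free times that keep the edges distinct form a manifold of dimension $q+mv+\tau$. The requirement that each edge end at the prescribed vertex is a condition of codimension $m(v+e)$ on the values of the map at $v+e$ distinct points. By the multijet transversality theorem for $0$-jets \cite[Theorem II.4.13]{GG}, a generic smooth map has no $\Omega$ of any type with $me-\tau>q$. By Lemma \ref{lem:count} such a map misses $\bigcap_{j\in S}\Sigma_j$.

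Now apply Theorem \ref{thm:BM}. For any partition,
\[
1-r+\sum_\alpha(c(S_\alpha)-1)=1+\sum_\alpha\max(1,|S_\alpha|-1)\geq1+r/2.\qedhere
\]
\end{proof}

\subsection{Multiple disjunction}

\begin{proof}[Proof of Theorem \ref{thm:disjunction} when $K_1,\dots,K_r$ are small]
Let $q\leq\lceil r/2\rceil$, let $P'\subset P$ be as in Definition \ref{df:cube}, and let $g\colon P'\to F(K_0)$ be admissible. Put $P_0=P$, and $P_j=\{t_j=1\}\subset P$ for $j\geq1$.

The polyhedra $P'$ and $P'\cap P_j$ are contractible, the latter because $r\geq2$. So $P'$ has a strong deformation retraction onto $P'\cap P_j$. Composing these $r$ deformations with $g$ gives a family of maps $u(p)\colon M\times\Lambda\to M$ for $p\in P'$, with $u(p)_0=g(p)$. Conditions (Z1) and (Z2) hold, and every $u(p)_s$ lies in $F(K_0)$. The times in a root differ by at most $1/L$, so by compactness (Z3) holds on all of $P'$ once $L$ is large. Fix such an $L$.

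For $p\in P'\cap P_j$, the $j$th homotopy is constant at $g(p)\in F(K_j)$. Then there are no $j$-orbits, $A^j(u(p))$ is empty, and $u(p)\notin\Sigma_j$. By Proposition \ref{prop:Zcube} the family extends to
\[
u\colon P\to Z_L\qquad\text{with}\qquad u(P_j)\cap\Sigma_j=\emptyset\quad\text{for }j\geq 1.
\]

Let $\mathbf A^j\subset P_j\times M$ be the compact set associated with the family $u|P_j$. These sets miss $P'\times M$. They are pairwise disjoint by Definition \ref{df:sigma}(a). Choose $\epsilon>0$ so small that their open $\epsilon$-neighborhoods $O^j\subset P\times M$ have the same two properties. Apply Lemma \ref{lem:localize} to $u|P_j$, and extend the result to $\phi^j\colon P\times M\to\Lambda_j$, zero outside $O^j$. The sum $\phi=\sum_j\phi^j$ takes values in $\Lambda$. Define
\[
g_\epsilon(p)(x)=u(p)\big(x,\phi(p,x)\big).
\]
This extends $g$. It remains to show that, for small $\epsilon$, we have $g_\epsilon(P_i)\subset F(K_i)$ for $0\leq i\leq r$.

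Suppose that $p\in P_i$ and that $g_\epsilon(p)$ realizes $[x_1,\dots,x_n]\in K_i$. Then $(x_a,\phi(p,x_a))_a$ is a pseudo-orbit of $u(p)$. Some $(p,x_a)$ lies in a set $O^j$ with $j\neq i$. This follows from (Z1) if $i=0$, and from the choice of $\phi^i$ if $i\geq1$.

If this happens for a sequence $\epsilon\to0$, pass to a subsequence on which $i,j,a$ are constant and the parameters and pseudo-orbits converge. The limit is a parameter $p\in P_j$ together with a pseudo-orbit of $u(p)$ over $K_i$ that has a base in $A^j(u(p))$. A point of this pseudo-orbit with time in $\Lambda_l-\{0\}$ is a limit of points whose bases lie in $O^l$, so its base is in $A^l(u(p))$. The pseudo-orbit therefore lies in $W(u(p))$. Thus $u(p)\in\Sigma_j$, which contradicts $p\in P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disjunction} in general]
Fix $K_2,\dots,K_r$. Call a compact set $K\subset K_1$ \emph{good} if the theorem holds with $K$ in place of $K_1$, for every $K_0$. We show that $K_1$ is good if all of its small subsets are. Applying this to each index in turn reduces the theorem to the case just proved.

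Let $\mathcal F(K)$ be the $(r-1)$-cube $S\mapsto F(K\cup\bigcup_{i\in S}K_i)$, where $S\subset\{2,\dots,r\}$. The cube in the theorem is the map of cubes $\mathcal F(K_0\cup K_1)\to\mathcal F(K_0)$. A composite of $c$-cartesian maps of cubes is $c$-cartesian \cite[Proposition 1.8]{Go92}, so finite unions of good sets are good.

Next suppose that $K'\subset K$ is good and that every compact subset of $K-K'$ is good. Then $K$ is good. Indeed, a map $P'\to F(K_0\cup K')$ has compact image, so it lands in $F(K_0\cup N)$ for some closed neighborhood $N$ of $K'$ in $K$. The closure of $K-N$ is good, and using this with $K_0\cup N$ in place of $K_0$ solves the extension problem for $\mathcal F(K_0\cup K)\to\mathcal F(K_0\cup K')$. Now compose with $\mathcal F(K_0\cup K')\to\mathcal F(K_0)$.

The candidates with at most $v$ distinct entries form a closed set $R^v$. By the last paragraph and induction on $v$, it suffices to treat compact sets $K\subset K_1\cap(R^v-R^{v-1})$. On $R^v-R^{v-1}$ the pattern of coincidences among the entries is locally constant. So $K$ is a finite union of small sets and of compact sets containing no simple candidate. A set of the latter kind imposes no condition, and is therefore good.
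\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:pro}
For all $k\geq1$ and $q\geq 0$ there is $k'\geq k$ with the following property. For every map $\xi\colon(D^q,S^{q-1})\to(T_{k'},F)$, the image of $\xi$ in $T_k$ is homotopic rel $S^{q-1}$ to a map into $F$.
\end{prop}

\begin{proof}
Put $r=\max(2q,k,2)$, $N=2^{nm+1}r$ and $k'=N+k$. Fix a metric on $R$. By compactness there is $\epsilon>0$ such that, for all $y$ and $\mu$, the map $\xi(y)(\mu)$ realizes no candidate within $\epsilon$ of $\mu^{-1}(1)$. The space $R$ is a polyhedron of dimension $nm$ \cite{Il}. Triangulate it with mesh less than $\epsilon$.

For $c\in R$ with barycentric coordinates $(c_w)$, and for a simplex $\sigma$, put
\[
\lambda_\sigma(c)=\max\Big(0,\ \min_{w\in\sigma}c_w-\max_{w\notin\sigma}c_w\Big),\qquad\chi_\sigma=\frac{\lambda_\sigma}{\max_{\sigma'}\lambda_{\sigma'}},\qquad H_\sigma=\chi_\sigma^{-1}(1).
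\]
The simplices with $\lambda_\sigma(c)>0$ form a nonempty chain of faces of the carrier of $c$. Hence the compact sets $H_\sigma$ cover $R$. Each $H_\sigma$ lies within $\epsilon$ of every vertex of $\sigma$, and $H_\sigma\cap H_{\sigma'}=\emptyset$ unless one of $\sigma,\sigma'$ is a face of the other.

Let $Q$ be the polytope of functions $t$ from the set of simplices to $I$ such that $t(\sigma')\geq t(\sigma)$ whenever $\sigma'$ is a face of $\sigma$. Give it the constraint
\[
C_t=\bigcup_{t(\sigma)=1}H_\sigma .
\]
The support of each $t$ is a subcomplex. Let $Q_N\subset Q$ consist of the $t$ whose support has at most $N$ simplices.

\emph{Claim: the fibration $\Gamma(Q)\to\Gamma(Q_N)$ is $q$-connected.} For a subcomplex $Y$, let $Q^Y$ be the set of $t$ supported in $Y$. We obtain $Q$ from $Q_N$ by adjoining the sets $Q^Y$ one at a time, in order of the number of simplices of $Y$. Each such $Y$ has more than $N$ simplices, so it has maximal simplices $\sigma_1,\dots,\sigma_p$ with $p>r$. The set $Q^Y$ is attached along the subset $\partial Q^Y$ where some $t(\sigma_i)$ vanishes. It suffices to show that $\Gamma(Q^Y)\to\Gamma(\partial Q^Y)$ is $q$-connected.

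Let $Y_0$ consist of the nonmaximal simplices of $Y$. The homotopy $t\mapsto\max(t,s1_{Y_0})$ deformation retracts $(Q^Y,\partial Q^Y)$ onto a copy of $(I^p,\partial_0I^p)$. It only enlarges the sets $C_t$, so precomposition with it preserves admissibility. Our map is therefore equivalent to $\Gamma(I^p)\to\Gamma(\partial_0I^p)$. This is $q$-connected by Theorem \ref{thm:disjunction}, with $K_0=\bigcup_{\sigma\in Y_0}H_\sigma$ and $K_i=H_{\sigma_i}$. The claim follows.

Define continuous maps
\[
J_k\xrightarrow{\ \beta\ }Q_N\xrightarrow{\ \alpha\ }J_N .
\]
Here $\beta(\mu)(\sigma')=\max\{\mu(c)\chi_\sigma(c)\mid c\in R,\ \sigma\supset\sigma'\}$, which is supported in a union of at most $k$ closed simplices. The function $\alpha(t)$ agrees with $t$ on the vertices and is zero elsewhere. We have $\mu^{-1}(1)\subset C_{\beta(\mu)}$, and $C_t$ lies within $\epsilon$ of $\alpha(t)^{-1}(1)$.

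It follows that $y\mapsto\xi(y)\circ\alpha$ is a map $D^q\to\Gamma(Q_N)$. By the claim it lifts to $g\colon D^q\to\Gamma(Q)$, with $g(y)$ constant for $y\in S^{q-1}$. Write $\nu=\alpha\beta(\mu)$, and concatenate the three homotopies
\[
\xi(y)\big(\max(\mu,s\nu)\big),\qquad\xi(y)\big(\max((1-s)\mu,\nu)\big),\qquad g(y)\big(\max(\beta(\mu),s)\big),\qquad s\in I.
\]
None of these maps realizes a candidate in $\mu^{-1}(1)$. For the second homotopy this uses the choice of $\epsilon$. So we have a homotopy of maps $D^q\to T_k$, stationary on $S^{q-1}$. It ends at the constant families $g(y)(1)$, which lie in $F$ because the sets $H_\sigma$ cover $R$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q\leq k(m-2)-1$ and take a map $(D^q,S^{q-1})\to(T_k,F)$. By Proposition \ref{prop:layers}, each fibration $T_{l+1}\to T_l$ with $l\geq k$ is $q$-connected. So the map lifts to $(T_{k'},F)$ for any $k'\geq k$. By Proposition \ref{prop:pro} it deforms into $F$ rel $S^{q-1}$. The statement about the homotopy limit follows because $k(m-2)$ tends to infinity.
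\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
If $f_s$ is a homotopy rel $B_0$ that removes the $n$-periodic points, then $\mu\mapsto f_{\max\mu}$ is a solution of every order. Conversely, the fiber pair of $(T_{k,E},F_E)$ is $(k(m-2)-1)$-connected. Working cell by cell, a solution deforms rel $B_0$ to a section of $F_E$. The image of this deformation in $\cE_E$ is the required homotopy.
\end{proof}

\begin{rmk}
These proofs apply unchanged when $R$ is replaced by a compact subpolyhedron $K$ and $F$ by $F(K)$. For example, take $n=N!$ and let $K$ consist of the candidates whose entries repeat with some period at most $N$. This gives the same results, in the same range, for maps with no periodic point of period at most $N$.
\end{rmk}

\subsection{Finite generation}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
We show that $\pi_i(T_k,f)$ is polycyclic for all $k$ and all $i\geq1$. This suffices by Theorem \ref{thm:main}. We use the following standard fact, proved by induction over cells. Suppose that a fibration over a finite CW pair has simply connected fibers with finitely generated homotopy groups. Then the homotopy groups of its relative section space are polycyclic. In particular this applies to $T_0=\cE$.

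Let $J_k^v$ be the union of $J_{k-1}$ and the cubes $I^{\mathbf c}$ with $v(\mathbf c)\leq v$. This closed filtration factors $T_k\to T_{k-1}$ into finitely many fibrations $\Gamma(J_k^v)\to\Gamma(J_k^{v-1})$. By the long exact sequences it is enough to treat their fibers over $f$.

The sets $\mathbf c$ of $k$ candidates with $v(\mathbf c)=v$ form a finite cover $Y$ of the space of unordered configurations of $v$ points in $M$. So $Y$ is the interior of a compact manifold. Let $\Phi(\mathbf c)$ be the fiber of $\Gamma(I^{\mathbf c})\to\Gamma(\partial_0I^{\mathbf c})$ over $f$. Conjugation by ambient isotopies trivializes these fibrations locally over $Y$, so the spaces $\Phi(\mathbf c)$ form a fibration over $Y$. The fiber that we want consists of the sections which tend uniformly to $f$ at infinity. All maps near $f$ lie in $F$, so the straight line homotopy followed by $\pi$ cuts off any compact family of such sections near infinity. The fiber is thus weakly equivalent to the space of compactly supported sections.

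By Lemma \ref{lem:stalk}, $\Phi(\mathbf c)$ is simply connected. By the proof of that lemma, it is a total homotopy fiber of a cube of complements in $M^v$ of transverse closed submanifolds of codimension at least six. These complements are simply connected and have finitely generated homology. Hence their homotopy groups are finitely generated, and so are those of $\Phi(\mathbf c)$. The standard fact now applies.
\end{proof}

\section{Whitehead products and the higher obstructions}

In this section we prove Theorem \ref{thm:sharp}. The examples rest on the observation that $k$ candidates cannot meet all of $k+1$ disjoint sets.

\begin{lem}\label{lem:pigeon}
Let $K_0,\dots,K_k\subset R$ be pairwise disjoint compact sets. Let $X\subset\cE$ consist of the maps that realize only candidates in $\bigcup K_i$, and let $X_i=X\cap F(K_i)$, so that $\bigcap X_i=F$. Then $F\to T_k$ factors through the homotopy limit of the punctured cube of $(X;X_0,\dots,X_k)$.
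\end{lem}

\begin{proof}
Choose functions $\chi_i\colon R\to I$ with disjoint supports and with $\chi_i=1$ on $K_i$. The map $\mu\mapsto(\max_c\mu(c)\chi_i(c))_i$ sends $J_k$ into $\partial_0I^{k+1}$. Precomposition with it takes admissible maps $\partial_0I^{k+1}\to X$ to solutions of order $k$.
\end{proof}

Let $\mathcal W$ be a wedge of $k+1$ copies of $D^m$ at boundary points. Let $\mathcal W_i\subset\mathcal W$ be obtained by deleting the interior of the $i$th disk, so that $\bigcap\mathcal W_i$ is a wedge of spheres. Put $b=k(m-2)$ and consider the iterated Whitehead product of the inclusions,
\[
\omega=[\iota_0,[\iota_1,\dots,[\iota_{k-1},\iota_k]\cdots]]\in\pi_{b+m-1}\Big(\bigvee_{i=0}^kS^{m-1}\Big).
\]
The cube $(\mathcal W;\mathcal W_0,\dots,\mathcal W_k)$ is equivalent to the cube of maps that collapse wedge summands, which has compatible sections. The homotopy groups of its total fiber therefore map onto the intersection of the kernels of the $k+1$ collapse maps. This intersection contains $\omega$. Hence \emph{$\omega$ vanishes in the homotopy limit of the punctured cube.}

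Let $\T=\R^m/\Z^m$. The universal cover of $\T-0$ is equivalent to a wedge of spheres $S^{m-1}$, and $\pi_{m-1}(\T-0)$ is the free $\Z[\Z^m]$-module on the class $\eta$ of a small sphere around $0$. The rational homotopy Lie algebra of a wedge of spheres is free. Hence \emph{a map $\bigvee S^{m-1}\to\T-0$ that sends $\iota_0,\dots,\iota_k$ to linearly independent classes sends $\omega$ to an element of infinite order.} Fix distinct elements $\gamma_0,\dots,\gamma_k$ of $\pi_1(\T-0)=\Z^m$.

\subsection{A family of translations}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $M=\T\times\Z/n$. For $w,z\in\T$, let $f_{w,z}$ map $\T\times\{a\}$ to $\T\times\{a+1\}$ by the translation through $z$ if $a=0$, through $w-z$ if $a=1$, and through $0$ otherwise. Its $n$th iterate is translation by $w$. So $f_{w,z}\in F$ when $w\neq0$. For different values of $z$, the maps $f_{0,z}$ realize disjoint compact sets of candidates.

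Let $B_0$ be the complement in $\T$ of a small open ball around $0$. Let $\iota\colon\bigvee S^{m-1}\to B_0$ represent $\gamma_i\eta$ on the $i$th summand, and put
\[
B=B_0\cup_{\iota\omega}D^{b+m}.
\]
Since $\T$ is aspherical, the inclusion of $B_0$ extends to a map $w\colon B\to\T$. Our family is $p\mapsto f_{w(p),0}$.

Choose distinct points $z_0,\dots,z_k\in\T$. The map $(\iota,0)$ is based homotopic in $B_0\times\T$ to the restriction of a map $\mathcal W\to\T\times\T$ whose $i$th disk meets $\{0\}\times\T$ only at $(0,z_i)$. Composing with $(w,z)\mapsto f_{w,z}$ gives a map from the cube of $\mathcal W$ to a cube as in Lemma \ref{lem:pigeon}. So $\iota\omega$ vanishes in $T_k$, and $B_0\to F\to T_k$ extends over $B$. The components of $\cE$ are aspherical. The image of this extension in $\cE$ is therefore homotopic to our family, which thus has a solution of order $k$.

Suppose that the family is homotopic to a map $B\to F$. Evaluating the $n$th iterate at the origin of $\T\times\{0\}$ gives a map $h\colon B\to\T-0$ which is homotopic to $w$ in $\T$. We may take $h$ to be based. Write $h_*\eta=\lambda\eta$ with $\lambda\in\Z[\Z^m]$. If $\lambda$ were zero, then $h|B_0$ would extend to a map $\T\to\T-0$ inducing the identity on $\pi_1$. Such a self-map of $\T$ has degree one, so this is impossible. As $\Q[\Z^m]$ is a domain, the classes $\gamma_i\lambda\eta$ are linearly independent. Hence $h_*\iota_*\omega\neq0$, although $\iota_*\omega$ vanishes in $B$. This is a contradiction.

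Finally, $B$ is a finite complex, so it is a homotopy retract of a closed manifold, namely the double of a compact manifold homotopy equivalent to $B$. The family pulled back to this closed manifold has the same two properties.
\end{proof}

\subsection{Sharpness of the range}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $M=\T$ and let $\rho$ be a translation of order $3n$. Let $D_0$ be a closed ball whose translates $D_a=\rho^aD_0$, $a\in\Z/3n$, are disjoint. Let $\theta\colon\T\to\T$ be a smooth map which is the identity outside $D_{-1}$, sends $D_{-1}$ into itself, and has a regular value $z\in\inte D_{-1}$ with more than $k$ preimages. Put $f=\rho\theta$. Then $f^{-1}(D_{a+1})=D_a$ for all $a$, and $f=\rho$ outside these balls. So $f\in F$.

Choose concentric closed balls $V\subset\inte V^+\subset D_0$ around $\rho(z)$. If they are small, $f^{-(n-1)}(V^+)$ is a disjoint union of balls $U_0,\dots,U_p\subset D_{1-n}$ with $p\geq k$, each mapped homeomorphically onto $V^+$. Let
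\[
Y=\T-\bigcup_{a=0}^{n-2}\inte D_{-a}-\bigcup_{i=0}^p\inte U_i,\qquad Y^+=Y\cup U_0\cup\dots\cup U_k .
\]
Note that $f(V)\subset D_1\subset Y$. For a map $g\colon V\to Y^+$ that agrees with $f$ on $\partial V$, let $f_g$ be $g$ on $V$ and $f$ elsewhere.

An $n$-periodic orbit of $f_g$ must contain a point $x\in V$. The points $f^a(g(x))$ with $0\leq a\leq n-2$ miss $V$, so $x=f^{n-1}(g(x))$ and $g(x)\in\inte U_i$ for some $i\leq k$. The orbit then belongs to
\[
K_i=\{[y,f(y),\dots,f^{n-1}(y)]\mid y\in U_i\}.
\]
These compact sets are pairwise disjoint.

Map $\mathcal W$ to $Y^+$ by sending the $i$th disk to $U_i$, joined by a path in $Y$ to the image under $f$ of the center of $V$. Inserting a map of a sphere at the center of $V$ identifies the space of maps $g$ with $\Omega^mY^+$ up to homotopy. So $g\mapsto f_g$ gives a map from the $m$-fold loop space of the cube of $\mathcal W$ to the cube of Lemma \ref{lem:pigeon}. Thus $\omega$ determines a class $\zeta\in\pi_{b-1}(F,f)$ which vanishes in $T_k$.

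To detect $\zeta$, use the map
\[
\delta\colon F\to\Map(\T,\T-0),\qquad\delta(f')(x)=(f')^n(x)-x .
\]
The maps $\delta(f_g)$ and $\delta(f)$ differ only on the components of the sets $f^{-a}(V)$ with $0\leq a\leq n-1$. These components are disjoint balls, and $\delta_*\zeta$ is the sum of their contributions.

On a component $V'$ with $a\geq1$, we have $\delta(f_g)(x)=f^{n-1-a}gf^a(x)-x$. The preimage of $V'$ under $f^{n-1-a}$ lies in the interior of a single ball $U_l$. Choose $i\leq k$ with $i\neq l$. The same formula defines a map to $\T-0$ for every $g\colon V\to Y\cup U_i$, and $\omega$ vanishes in $Y\cup U_i$. So $V'$ contributes zero.

The contribution of $V$ is the image of $\omega$ under $Y\to\T-0$, $y\mapsto f^{n-1}(y)-\rho(z)$. This map is an isomorphism on $\pi_1$ and sends each $\partial U_i$ homeomorphically to a small sphere around $0$. We can therefore choose the connecting paths so that $\iota_i$ goes to $\pm\gamma_i\eta$. The image of $\omega$ then has infinite order.

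It remains to see that insertion on $V$,
\[
\pi_{b+m-1}(\T-0)\longrightarrow\pi_{b-1}\big(\Map(\T,\T-0),\delta(f)\big),
\]
is injective. This map is induced by the inclusion of a fiber of the restriction fibration to $\T-\inte V$, so its injectivity depends only on the homotopy class of $\delta(f)$. The straight line homotopy from $\theta$ to the identity is a path in $F$ from $f$ to $\rho$, and $\delta(\rho)$ is constant. At a constant map, insertion is split injective because the top cell of $\T$ splits off after one suspension. Hence $\zeta$ has infinite order.

A nullhomotopy of $\zeta$ in $T_k$ is a solution of order $k$ rel $S^{b-1}$ for a family over $D^b$. Since $\zeta\neq0$, the $n$-periodic points of this family cannot be removed rel $S^{b-1}$.
\end{proof}

\end{document}
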